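\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb, array}

\newcommand{\type}[1]{$\mathrm{(#1)}$}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\chain}[1]{\underbrace{\circ-\cdots-\circ}_{#1}}
\newcommand{\fork}[3]{\begin{array}{r@{}c@{}l}
&\circ&\\ &|&\\ #1-{}&#2&{}-#3\end{array}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{remark}[thm]{Remark}
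\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\newtheorem{case}[equation]{Case}

\title{On general elephants of $\QQ$-conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Prokhorov proved that a general anti-canonical member of a
$\QQ$-conic bundle germ with irreducible central fiber is Du Val, and
they determined its singularities in the four exceptional cases. We
give a short proof of their theorem on these four cases. The main
step, common to all of them, is to restrict a second general member
to the first and to intersect the result with the central curve.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a new proof of the main theorem of \cite{MP09}.

By a \textit{$\QQ$-conic bundle germ} $f\colon (X,C)\to (Z,o)$ we mean
the analytic germ along $C=f^{-1}(o)_{\mathrm{red}}$ of a projective
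morphism from a terminal threefold to a normal surface, with
one-dimensional fibers, $f_*\OOO_X=\OOO_Z$ and $-K_X$ relatively ample.
The \textit{type} of a germ with $C\simeq\PP^1$ is the list of its
singular points, named as in \cite{Mor88}. A terminal cyclic quotient
singularity is called \textit{ordinary}. In the dual graphs below,
$\bullet$ is the proper transform of $C$, and all the vertices are
$(-2)$-curves.

\begin{thm}[Mori--Prokhorov \cite{MP09}]
\label{main}
Let $f\colon (X,C\simeq\PP^1)\to (Z,o)$ be a $\QQ$-conic bundle germ
of type \type{IC}, \type{IIB}, \type{IA}$+$\type{IA} or
\type{IA}$+$\type{IA}$+$\type{III}, where $Z$ is smooth. Let
$E\in|-K_X|$ be general, put $E_Z=\Spec_Zf_*\OOO_E$, and let
$o'\in E_Z$ be the image of $C$. Then $E$ and $E_Z$ have only Du Val
singularities and have the same minimal resolution. Its dual graph
over $o'$ is as follows.

\begin{case}[\type{IC}]
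\label{case-IC}
The singular point has odd index $m\ge5$, and $(E_Z,o')$ is $D_m$:
\[
\fork{\chain{m-3}}{\circ}{\bullet}
\]
\end{case}

\begin{case}[\type{IIB}]
\label{case-IIB}
$(E_Z,o')$ is $E_6$:
\[
\fork{\circ-\circ}{\circ}{\circ-\bullet}
\]
\end{case}

\begin{case}[\type{IA}$+$\type{IA}]
\label{case-AD}
One point is ordinary of odd index $m\ge3$. The other is of type
$cA/2$, $cAx/2$ or $cD/2$, and its axial multiplicity $k$ is at least
$2$ if $m=3$. The point $(E_Z,o')$ is $D_{2k+m}$. If $k\ge2$, then
$\Sing E$ is $A_{m-1}+D_{2k}$ and the graph is
\[
\fork{\chain{m-1}-\bullet-\chain{2k-3}}{\circ}{\circ}
\]
If $k=1$, then $\Sing E$ is $A_{m-1}+A_1+A_1$ and the graph is the
first one in \ref{case-3A}.
\end{case}

\begin{case}[\type{IA}$+$\type{IA}$+$\type{III}]
\label{case-3A}
Both \type{IA} points are ordinary, one of index $2$ and one of odd
index $m\ge3$. Either $(E_Z,o')$ is $D_{m+2}$, or $m=3$ and
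$(E_Z,o')$ is $E_6$:
\[
\fork{\chain{m-1}}{\bullet}{\circ}
\qquad\qquad
\fork{\circ-\circ}{\bullet}{\circ-\circ}
\]
\end{case}
\end{thm}

\begin{remark}
\label{types}
As in \cite{MP09}, the four types are entries of the list
\cite[Theorem (1.3)]{MP08}. According to that list, a germ of type
\type{IC} or \type{IIB} has a single singular point $P$. In the other
two types the \type{IA} points are a point $P$ of odd index $\ge3$
and a point $Q$ of index $2$. A \type{III} point is a Gorenstein
singular point.
\end{remark}

Every other germ with irreducible central fiber has a Du Val
anti-canonical member by \cite[(1.3.7)]{MP08}. So, as in \cite{MP09},
one obtains:

\begin{corollary}
Reid's general elephant conjecture holds for $\QQ$-conic bundle germs
with irreducible central fiber.
\end{corollary}

The proof in \cite{MP09} follows the treatment of the birational case
in \cite[\S2]{KM92} and \cite{Mor07}, which is reviewed and refined in
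\cite{MP21}. It determines, case by case, the $\ell$-splittings of the
graded pieces of thickenings of $C$. Unwanted possibilities are
removed by cohomology computations and by deformation to extremal
neighborhoods.

We use no $\ell$-splittings, thickenings or deformations of $(X,C)$,
and we choose coordinates on $X$ only at $P$. Once $E$ is known at $P$,
one intersection number shows that it is Du Val everywhere
(Proposition \ref{key}). The rest is read off from the Dynkin diagrams
and from the fact that a member of $|-2K_X|$ has degree $4$ over $Z$.

No result of \cite{MP09} or \cite[\S2]{KM92} is invoked, but we keep
one idea from them: extending sections from a member of $|-2K_X|$.
Lemma \ref{extension} is due to Mori and Prokhorov and is reproved
here. The leading terms at $P$ that it supplies are also computed in
\cite{MP09} and \cite{MP21}. The latter paper contains another argument
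on the surface $E$, based on the connectedness lemma, which applies
when $(E,P)$ is not of type $A$. The inequality \eqref{adjoint} is a
form of the standard adjunction for a general member of a linear
system; for its use with $|-K_X|$, cf.\ \cite{Ale94}.

\section{Preliminaries}

\begin{notation}
Throughout, $f$ is as in Theorem \ref{main}, $P$ is as in Remark
\ref{types}, $m$ is the index of $P$, and $u,v$ are coordinates on
$(Z,o)$. The sign $\sharp$ denotes the pull-back to the index-one
cover, taken at $P$ unless we say otherwise. We normalize
$\muu_m$-weights so that a generator of $\omega_{X^\sharp}$ has weight
$1$. Then a member of $|-jK_X|$ has a local equation of weight $j$.

Fix any finite-dimensional space $V\subset H^0(X,\OOO_X(-K_X))$ that
generates this $\OOO_{Z,o}$-module. We write $E$, $E'$ for the divisors
of two general sections $s,s'\in V$.
\end{notation}

\begin{say}
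\label{facts}
We quote the following facts about $X$.
\begin{enumerate}
\item[(a)]
The degree on $C$ identifies $\Pic X$ with $\ZZ$. One has
$-K_X\cdot C=1/m$ for \type{IC} and \type{IIB}, and
$-K_X\cdot C=1/(2m)$ for the other two types
\cite[(2.3.1), (2.8)]{MP08}.
\item[(b)]
$R^1f_*\omega_X\simeq\omega_Z$ (\cite[Prop.~7.6]{Kol86},
\cite[(4.1)]{MP08}).
\item[(c)]
Some member of $|-2K_X|$ does not contain $C$ \cite[(1.3.7)]{MP08}.
\end{enumerate}
The normal forms at $P$ are recalled where they are needed.

We may assume that $X\setminus C$ is smooth, hence a usual conic bundle
over $Z\setminus\{o\}$. So $V$ has no base points outside $C$. On the
other hand, every member of $|-K_X|$ contains $C$. Otherwise we would
have $-K_X\cdot C\ge\frac1m\operatorname{mult}C^\sharp$, contrary to
(a), since $C^\sharp$ is singular for \type{IC} and \type{IIB}.
\end{say}

\begin{say}
\label{DuVal}
We also recall some standard facts on Du Val points (cf.\ \cite{Art66}).
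The vertices of coefficient $1$ in the fundamental cycle are: all
vertices of $A_N$, the three ends of $D_N$, the ends of the two long
arms of $E_6$, and the end of the longest arm of $E_7$. They correspond
to the non-zero elements of the local class group. On the minimal
resolution $\mu$, the proper transform $\tilde\Gamma$ of a smooth curve
germ $\Gamma$ meets just one exceptional curve, namely the vertex
corresponding to the class of $\Gamma$. The number
$\delta=(\mu^*\Gamma-\tilde\Gamma)\cdot\tilde\Gamma$ is the diagonal
entry of the inverse Cartan matrix at that vertex. In particular:
\begin{itemize}
\item
at the $i$-th vertex of $A_{m-1}$, $\delta=i(m-i)/m$;
\item
at the end of the long arm of $D_N$ (the middle vertex for $D_3=A_3$),
$\delta=1$ and the class has order $2$;
\item
at the two other ends of $D_N$, $\delta=N/4$ and the class has order
$2$ or $4$ according as $N$ is even or odd.
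\end{itemize}
\end{say}

The next proposition is the heart of the proof.

\begin{prop}
\label{key}
Assume that $(E,P)$ is Du Val. Let $\delta$ be the number attached in
\ref{DuVal} to $C\subset(E,P)$, and let $e\ge1$ be the coefficient of
$C$ in $E'|_E$. Assume also that
\begin{equation}
\label{condition}
-K_X\cdot C+e(1-\delta)<1.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)]
$E$ and $E_Z$ are Du Val and have the same minimal resolution.
\item[(ii)]
$\Sing X\subset\Sing E$, with equality if $e=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The surface $E$ is Cohen--Macaulay, being locally a quotient of a
Cartier divisor on an index-one cover. It is smooth outside $C$ by
Bertini's theorem, and smooth at a general point of $C$ because $P$ is
an isolated singularity. Hence $E$ is normal. The residue of the
$3$-form $1/s$ generates $\omega_E$. On the minimal resolution
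$\mu\colon\tilde E\to E$ this residue has divisor $-\Theta$, where
$\Theta\ge0$ is an integral divisor whose support is the whole preimage
of the non-Du Val points. Write
\[
\mu^*(E'|_E)=e\tilde C+B+\sum_{T\in\Sing E}G_T,
\]
where $e\tilde C+B$ is the proper transform and $G_T\ge0$ is a
$\QQ$-divisor lying over $T$. We claim that
\begin{equation}
\label{adjoint}
\sum_{T\ne P}G_T\ge\Theta.
\end{equation}
Take a resolution $\pi\colon W\to X$ on which the movable part of $|V|$
is free. Write $\pi^*E=E_W+\Phi$, $\pi^*E'=E'_W+\Phi$ and
$K_W=\pi^*K_X+A$. Here $E_W$ is smooth, and $A\ge0$ since $X$ is
terminal. The residue of $1/s$ on $E_W$ has divisor $(A-\Phi)|_{E_W}$.
Adding the pull-back of $E'|_E$ gives the effective divisor
$(A+E'_W)|_{E_W}$. Pushing it forward to $\tilde E$, we get
$\mu^*(E'|_E)\ge\Theta$. Since $\Theta$ is zero over $P$, this gives
\eqref{adjoint}.

By adjunction $\tilde C^2=\Theta\cdot\tilde C-2$, so
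\begin{equation}
\label{identity}
-K_X\cdot C=e(\Theta\cdot\tilde C-2)+B\cdot\tilde C+
\sum_TG_T\cdot\tilde C.
\end{equation}
Since $E'|_E\ge eC$, we have $G_P\cdot\tilde C\ge e\delta$. Therefore
\begin{equation}
\label{bound}
e\,\Theta\cdot\tilde C+\sum_{T\ne P}G_T\cdot\tilde C
\le-K_X\cdot C+e(2-\delta)<e+1.
\end{equation}
By \eqref{adjoint} the left-hand side is at least
$(e+1)\,\Theta\cdot\tilde C$. So the non-negative integer
$\Theta\cdot\tilde C$ vanishes, and $\Theta=0$ because
$\Sing E\subset C$. Now $E\to Z$ has degree $2$, so $\tilde E\to E_Z$
is a resolution with trivial canonical class. This proves (i).

A Cartier divisor through a singular point is singular there. At a
non-Gorenstein point, the normal germ $E^\sharp$ gives a non-trivial
connected \'etale cover of the punctured germ of $E$. Hence
$\Sing X\subset\Sing E$.

Suppose that $e=1$. Taking linear parts along $C$ maps
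$V\otimes\OOO_C$ to the rank $2$ bundle $\gr^1_C\OOO_X(-K_X)$, which
outside $\Sing X$ is the conormal bundle twisted by $-K_X$. As $e=1$,
this map has rank $2$ at all but finitely many points. By a dimension
count, the linear part of a general $s$ vanishes only where the rank is
$0$. So if $T\in\Sing E\setminus\Sing X$, then $s'$ too vanishes to
order $\ge2$ at $T$. Then all coefficients of $G_T$ are $\ge2$, and
$G_T\cdot\tilde C\ge2$, contrary to \eqref{bound}.
\end{proof}

To verify the assumptions of Proposition \ref{key} we need sections
with prescribed leading terms at $P$.

\begin{lemma}[{\cite[\S2]{MP09}, cf.\ \cite[(2.5)]{KM92}}]
\label{extension}
Let $x$ be a function of weight $2$ on $X^\sharp$ such that
$D=\{x=0\}/\muu_m$ does not contain $C$ and
$(D\cdot C)_P=-2K_X\cdot C$. Then $D\in|-2K_X|$ and
\begin{equation}
\label{length}
\dim\OOO_{X^\sharp,P^\sharp}/(x,u,v)=4m.
\end{equation}
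If $D$ is reduced, then, identifying $\OOO_X(-K_X)$ with $\omega_X(D)$,
we have
\[
H^0(\omega_D)=\Res H^0(\OOO_X(-K_X))+\OOO_{Z,o}\,du\wedge dv.
\]
\end{lemma}

\begin{proof}
Since $D$ meets $C$ only at $P$, it is a divisor on the germ $(X,C)$.
The divisor $D+2K_X$ is Cartier of degree $0$ on $C$, hence trivial.
So the projection $g\colon D\to Z$ is finite of degree $4$. As
$D^\sharp$ is Cohen--Macaulay, \eqref{length} follows.

Given $\eta\in H^0(\omega_D)$, put $\eta_0=\eta-\frac14g^*\Tr\eta$.
This form has trace zero. On $\PP^1$, any four numbers with sum zero
are the residues of a form with at most simple poles at four given
points. Hence the image of $\eta_0$ under the coboundary map
$g_*\omega_D\to R^1f_*\omega_X$ of
\[
0\to\omega_X\to\omega_X(D)\to\omega_D\to0
\]
vanishes at a general point of $Z$. By \ref{facts}(b) it is zero, so
$\eta_0$ is a residue.
\end{proof}

We shall combine \eqref{length} with the weighted B\'ezout inequality.
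Give the variables $x_1,\dots,x_r$ positive rational degrees. If all
monomials of $h_1,\dots,h_r$ have degree $\ge d$, it says that
\[
\dim\CC\{x_1,\dots,x_r\}/(h_1,\dots,h_r)\ge d^r\big/\textstyle\prod\deg x_i.
\]

\begin{lemma}
\label{quotient}
Assume that $(X,P)=\CC^3_{x,y,z}/\muu_m(2,-2,1)$, where $m=2n+1$ and
$x$ is as in Lemma \ref{extension}. Then $E^\sharp$ is smooth with
coordinates $x,y$, so that $(E,P)$ is $A_{m-1}$. On the curve
$E^\sharp\cap\{x=0\}$, the equation of $E'^\sharp$ vanishes to order
$n$, and one of $u,v$ vanishes to order $m$.
\end{lemma}

\begin{proof}
On $D^\sharp=\CC^2_{y,z}$ put $\deg y=1$ and $\deg z=n$. A monomial of
degree $d$ has weight $-2d$ modulo $m$. So invariant monomials have
degree divisible by $m$, and a function of weight $1$ has the form
\[
az+by^n+(\text{terms of degree}>n).
\]
All terms of $\partial(u,v)/\partial(y,z)$ have degree
$\ge2m-n-1>n$. By Lemma \ref{extension}, every pair $(a,b)$ therefore
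comes from a section in $V$. For $s$ we have $a\ne0$, which gives the
first assertion. The curve $E^\sharp\cap D^\sharp$ is
$z=cy^n+\cdots$ with $c$ general, and $s'$ has order $n$ on it.

If all terms of $u|_{D^\sharp}$ and $v|_{D^\sharp}$ had degree $\ge2m$,
then \eqref{length} would give $4m\ge4m^2/n$, which is false. So one of
them has a non-zero part of degree $m$. Since $c$ is general, this
function has order $m$ on the curve.
\end{proof}

In this situation we number the exceptional curves $F_1,\dots,F_{m-1}$
over $(E,P)$ so that $\ord_{F_i}$ is the monomial valuation with
\begin{equation}
\label{valuation}
\ord_{F_i}(x^m,\,y^m,\,xy)=(m-i,\,i,\,1).
\end{equation}

\section{Case of \type{IC}}

\begin{say}
By \cite[(A.3)]{Mor88}, we have $m=2n+1\ge5$ and
\[
(X,P)=\CC^3_{x,y,z}/\muu_m(2,-2,1),\qquad
C^\sharp=\{z=y^2-x^{m-2}=0\}.
\]
For $D=\{x=0\}/\muu_m$ we get $D\cdot C=2/m$, so Lemma \ref{quotient}
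applies and $(E,P)$ is $A_{m-1}$. The functions $x^m,y^m,xy$ have
orders $2,m-2,1$ on $C$. Hence $\tilde C$ meets $F_{m-2}$ and
$\delta=2(m-2)/m>1$. So \eqref{condition} holds, and $E$, $E_Z$ are
Du Val.

Suppose that $E$ has a second singular point. Then the three arms of
the Dynkin diagram at $F_{m-2}$ have $1$, at least $2$, and $m-3$
vertices. This forces $m\le7$, that is, $n\le3$. On $E^\sharp$ the
equation of $E'^\sharp$ is divisible by $(y^2-x^{m-2})^e$, so $2e\le n$
by Lemma \ref{quotient}. Thus $e=1$, contrary to Proposition
\ref{key}(ii). Hence $\Sing E=\{P\}$, and we obtain \ref{case-IC}. \qed
\end{say}

\section{Case of \type{IIB}}

\begin{say}
By \cite[(A.3)]{Mor88} and \cite[(6.1)]{Rei87}, we have
\begin{gather*}
(X,P)=\bigl(\{\phi=0\}\subset\CC^4_{x,y,z,t}\bigr)/\muu_4(2,3,1,1),
\qquad \phi=y^2-x^3+\psi,\\
C^\sharp=\{z=t=y^2-x^3=0\}.
\end{gather*}
Here $\psi\in(z,t)$ has weight $2$, and its quadratic part is a
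non-zero form $q(z,t)$. The divisor $D=\{x=0\}/\muu_4$ is reduced and
$D\cdot C=1/2$. On $D^\sharp$, the form $du\wedge dv$ is a generator of
$\omega_{D^\sharp}$ multiplied by
$\partial(\phi,u,v)/\partial(y,z,t)$. This Jacobian has order $\ge3$,
since none of $\phi,u,v$ has a linear term. By Lemma \ref{extension},
the linear parts of the equations of $E^\sharp$ and $E'^\sharp$ are two
general linear forms in $z,t$.

These equations lie in the ideal $(z,t)$ of $C^\sharp\subset X^\sharp$,
so they generate it. Hence $E'|_E=C$ near $P$, and $e=1$. Eliminating
$z$, we can write
\[
E^\sharp=\{y^2+ct^2-x^3+t\cdot(\text{terms of order}\ge2)=0\},
\qquad c\ne0.
\]
This is an $A_2$ point. So $(E,P)$ is a Gorenstein quotient singularity
whose local fundamental group has order $12$; it is $A_{11}$ or $D_5$.
The cover $A_2\to A_{11}$ has an invariant coordinate, whereas $x,y,t$
have weights $2,3,1$. Thus $(E,P)$ is $D_5$.

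The local class of $C\sim-K_X|_E$ defines the cover $E^\sharp\to E$, so
it has order $4$. By \ref{DuVal}, $\tilde C$ meets the end of a short
arm and $\delta=5/4$. So \eqref{condition} holds. Proposition
\ref{key} shows that $E_Z$ is Du Val and $\Sing E=\{P\}$, and we obtain
\ref{case-IIB}. \qed
\end{say}

\section{Cases of \type{IA}$+$\type{IA}$+$\type{III} and
\type{IA}$+$\type{IA}}

We treat the two types together. Now $m=2n+1\ge3$ and
$-K_X\cdot C=1/(2m)$. We begin with the point $P$.

\begin{lemma}
\label{setup}
We can write
\[
(X,P)=\bigl(\{xy=h(z^m,t)\}\subset\CC^4_{x,y,z,t}\bigr)/\muu_m(2,-2,1,0),
\]
where $C^\sharp$ is smooth and $x$ is a parameter on it.
\end{lemma}

\begin{proof}
A divisor as in \ref{facts}(c) passes through $P$ and has degree $1/m$
on $C$. So its equation, which has weight $2$, has intersection number
$1$ with $C^\sharp$. Thus $C^\sharp$ is smooth, and any semi-invariant
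parameter on it has weight $2$.

By the classification of terminal singularities (\cite{Mor85},
\cite[(6.1)]{Rei87}), a point of odd index is either
$\{xy=h(z^m,t)\}/\muu_m(a,-a,1,0)$ or of type $cD/3$. In the first
case one of the coordinates is a parameter on $C^\sharp$. By its
weight it is $x$ or $y$, and we may assume that it is $x$.

A $cD/3$ point has the form
$\{t^2+\varphi(x,y,z)=0\}/\muu_3(2,1,1,0)$, where $\varphi$ has order
$3$ and contains $x^3$. On $C^\sharp$ the coordinate $x$ would have
order $1$ and the others order $\ge2$. Then $x^3$ would be the only
term of the equation of order $\le3$ on $C^\sharp$, which is
impossible.
\end{proof}

\begin{lemma}
\label{ordinary}
The point $P$ is ordinary, and $u,v$ vanish to order $\ge3$ at the
origin of $X^\sharp=\CC^3_{x,y,z}$.
\end{lemma}

\begin{proof}
Put $H^\sharp=\{u=0\}\subset X^\sharp$. We first show that the
following is impossible.
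\begin{itemize}
\item[$(*)$]
$H^\sharp$ is equivariantly isomorphic to a hypersurface in $\CC^3$,
with weights $(2,-2,1)$, given by an invariant equation with non-zero
quadratic part.
\end{itemize}
An invariant quadratic form is the product of the first coordinate and
a linear form of weight $-2$. So under $(*)$ the equivariant Morse
lemma gives $H^\sharp=\{x'y'=p(z')\}$, where $x',y',z'$ have weights
$2,-2,1$. As before, $x'$ is a parameter on $C^\sharp$. Applying
\eqref{length} to a semi-invariant lift of $x'$ to $X^\sharp$, we get
\[
4m=\dim\CC\{y',z'\}\big/\bigl(p(z'),\,v(0,y',z')\bigr)
=\ord p(z')\cdot\ord v(0,y',0).
\]
Both factors are divisible by $m$, because $p$ and $v$ are invariant.
Hence $m$ divides $4$, which is absurd. The same holds with $u$ and $v$
interchanged.

Suppose that $P$ is not ordinary, that is, $h$ has no linear term in
$t$. Represent $u,v$ by invariant series in $x,y,z,t$. On $\{x=0\}$ put
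$\deg(y,z,t)=(1,n,m/2)$. Every invariant monomial other than $1$ and
$t$ has degree $\ge m$. If neither $u$ nor $v$ contained the monomial
$t$, then \eqref{length} would give
\[
4m=\dim\CC\{y,z,t\}/(h,u,v)\ge\frac{m^3}{n\cdot m/2}=\frac{2m^2}{n}>4m.
\]
So $u$, say, contains $t$. Solving $u=0$ for $t$ gives $(*)$ with
quadratic part $xy$, a contradiction.

Hence $X^\sharp=\CC^3_{x,y,z}$. The invariants $u,v$ have no linear
terms, and they have no quadratic terms because $(*)$ is impossible.
\end{proof}

\begin{say}
\label{IA-DuVal}
Lemma \ref{quotient} now applies. Replacing $y$ by $y-\gamma(x)$ for a
suitable $\gamma$, we may assume that $C^\sharp=\{y=0\}$ on $E^\sharp$.
Then $\tilde C$ meets $F_{m-1}$, so $\delta=1-1/m$. Also $e\le n$, since
$y^e$ divides the equation of $E'^\sharp$ on $E^\sharp$. Hence
\[
-K_X\cdot C+e(1-\delta)=\frac{2e+1}{2m}\le\frac12.
\]
By Proposition \ref{key}, $E$ and $E_Z$ are Du Val with the same minimal
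resolution, and $\Sing X\subset\Sing E$. If $m=3$, then $e=1$. Thus
\begin{equation}
\label{m=3}
\Sing E=\Sing X\qquad\text{if }m=3.
\end{equation}
\end{say}

\begin{lemma}
\label{cycle}
The curve $F_1$ has coefficient $1$ in the fundamental cycle of
$(E_Z,o')$, and $(E_Z,o')$ is not of type $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{quotient}, one of $u|_{E^\sharp}$, $v|_{E^\sharp}$
contains the monomial $y^m$, so it has order $1$ along $F_1$. The
divisor of a function vanishing at $o'$ dominates the fundamental
cycle. This gives the first assertion.

By \eqref{valuation}, the only invariant monomials of order $1$ along
$F_{m-1}$ are $x^m$ and $xy$. The first does not occur in
$u|_{E^\sharp}$ or $v|_{E^\sharp}$, because these functions vanish on
$C^\sharp$. The second does not occur by Lemma \ref{ordinary}. So $u$
and $v$ have order $\ge2$ along $F_{m-1}$. The singular double cover
$E_Z$ of $Z$ has an equation $w^2=b(u,v)$ with $b\in(u,v)^2$. Hence $w$,
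and therefore every function vanishing at $o'$, has order $\ge2$ along
$F_{m-1}$. But on a singularity $\xi\eta=\zeta^N$ the function $\zeta$
has order $1$ along every curve of the minimal resolution.
\end{proof}

\begin{lemma}
\label{list}
One of the following holds.
\begin{enumerate}
\item[(i)]
$m=3$, $(E_Z,o')$ is $E_6$, $\tilde C$ is the branch vertex, and
$(E,Q)$ is $A_1$.
\item[(ii)]
$(E_Z,o')$ is $D_{m+2}$, $\tilde C$ is the branch vertex, and $(E,Q)$
is $A_1$.
\item[(iii)]
$(E_Z,o')$ is $D_{m+r}$ with $r\ge3$, $\Sing E=\{P,Q\}$, and $(E,Q)$ is
$D_r$ with $\tilde C$ meeting the end of its long arm.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain $F_1,\dots,F_{m-1}$ has an even number of vertices. It starts
at an end of the diagram, avoids the branch vertex, and is followed by
$\tilde C$. Compare Lemma \ref{cycle} with the list in \ref{DuVal}. In
type $D$ the chain lies on the long arm, which gives (ii) or (iii).
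Otherwise the type is $E_6$ or $E_7$, and $m=3$. The singularities of
$E$ other than $P$ are then $A_1+A_2$ or $A_4$, respectively. The
punctured germ $(E,Q)$ has a connected \'etale double cover, so it is
neither $A_2$ nor $A_4$. This leaves (i).
\end{proof}

\begin{say}
Consider the cases (i) and (ii). The double cover $E^\sharp$ of the
$A_1$ point $(E,Q)$ is smooth. It is a Cartier divisor on
$(X^\sharp,Q^\sharp)$, so $Q$ is ordinary. Besides $P$ and $Q$, the
surface $E$ has exactly one singular point $R$.

If $X$ is singular at $R$, the type is
\type{IA}$+$\type{IA}$+$\type{III} and we obtain \ref{case-3A}. If $X$
is smooth at $R$, the type is \type{IA}$+$\type{IA}. Then $m\ge5$ by
\eqref{m=3}, so we are in (ii) and obtain \ref{case-AD} with $k=1$.
\end{say}

In the case (iii) the type is \type{IA}$+$\type{IA}, since
$\Sing X\subset\Sing E$. The following lemma shows that \ref{case-AD}
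holds with $k\ge2$.

\begin{lemma}
In the case \textup{(iii)} one has $r=2k$, where $k$ is the axial
multiplicity of $Q$, and $Q$ is of type $cA/2$, $cAx/2$ or $cD/2$.
\end{lemma}

\begin{proof}
In this proof the covers are taken at $Q$. The local class of $E'|_E$
at $Q$ has order $2$ and defines $E^\sharp\to E$. If it were the class
of $C$, then $G_Q\cdot\tilde C$ would be an integer, because
$\delta=1$ for $C\subset(E,Q)$. As $mG_P$ is integral, multiplying
\eqref{identity} by $m$ would give $\frac12\in\ZZ$. So this class
belongs to the end of a short arm. By \ref{DuVal}, $r$ is even, say
$r=2k$ with $k\ge2$.

Write $(E,Q)$ as $\zeta^2=\xi(\eta^2-\xi^{2k-2})$. The three non-zero
classes are those of the curves $\{\zeta=\xi=0\}$ and
$\{\zeta=\eta\pm\xi^{k-1}=0\}$. The first is the class of $C$ (for
$k=2$, after a symmetry of $D_4$). So we may assume that $E^\sharp$ is
obtained by adjoining $p=\sqrt{\eta-\xi^{k-1}}$ and $q=\zeta/p$
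(cf.\ \cite[(4.10)]{Rei87}):
\[
E^\sharp=\{q^2=\xi p^2+2\xi^k\},\qquad
(p,q,\xi)\text{ of weights }(1,1,0).
\]
The axial multiplicity of $Q$ is the colength of the ideal of
$\OOO_{X^\sharp}$ generated by the functions of odd weight. This ideal
contains the equation of $E^\sharp$, so its colength is
$\dim\OOO_{E^\sharp}/(p,q)=k$.

Finally, $X^\sharp$ has the section $E^\sharp$ of type $D_{k+1}$, so its
general hyperplane section is of type $A$ or $D$. Of the four kinds of
terminal points of index $2$ \cite[(6.1)]{Rei87}, this excludes $cE/2$
and leaves $cA/2$, $cAx/2$ and $cD/2$.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\end{document}
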